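\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,left=3cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\FR}{\mathfrak R}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\FB}{\mathfrak B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\wh}{\widehat}
\newcommand{\td}{\parallel}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newenvironment{pf}{\noindent\textbf{Proof}. }{\qed\medskip}

\newtheorem{thm}{Theorem}[section]
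\newtheorem{propos}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{The Smith-McMillan Form and Rosenbrock's Theorem over\\ Noncommutative Elementary Divisor Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrices over a noncommutative principal ideal domain have been known to possess a Smith form since 1937. The usual passage to the Smith-McMillan form of a matrix of fractions, by clearing denominators, breaks down without commutativity. We prove that this form nevertheless exists over every principal ideal domain, and in particular for matrices of rational differential or difference operators. More generally, it exists for all matrices of rank different from two over every elementary divisor domain whose nonzero ideals contain invariant elements, a condition that is automatic with Jacobson's definition of total divisor. We then address a question of Dopico, Noferini and Zaballa on the validity of Rosenbrock's theorem over noncommutative rings. Its direct part holds whenever the Smith-McMillan form exists. Over a principal ideal domain the converse holds too: we show that matrices of fractions of rank at least two are classified by their pole and zero modules. Over general elementary divisor domains the converse is false. We construct such a domain over which the invariant factors are not even unique up to similarity.
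\end{abstract}

\section{Introduction}
In Rosenbrock's approach to linear systems \cite{Rosen70}, a system is described by a polynomial matrix $P=\begin{bsmallmatrix}A&B\\C&D\end{bsmallmatrix}$ with $A$ nonsingular, and its input-output behaviour by the rational matrix $G=D-CA^{-1}B$. When $P$ is irreducible, \emph{Rosenbrock's theorem} links the two descriptions. Its first part says that the numerators and the denominators in the Smith-McMillan form of $G$ give the Smith forms of $P$ and $A$, respectively. Its second part says that, conversely, these two Smith forms give back the Smith-McMillan form of $G$. Coppel \cite{Coppel74} proved the theorem over commutative principal ideal domains (PIDs), and Dopico, Noferini and Zaballa \cite{DNZ} proved it over all commutative elementary divisor domains (EDDs). In \cite[Appendix A]{DNZ} they ask whether their results survive over noncommutative rings.\footnote{The other problem recorded there, whether every commutative B\'ezout domain is an EDD, has recently received a negative answer \cite{HM26}.}

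The question is a natural one, since the entries of $P$ cease to commute as soon as the coefficients of the system vary in time. They are then differential or difference operators, and belong to a noncommutative PID \cite{BM11,INS84}. For matrices \emph{over} such a ring the theory is classical. Jacobson \cite{Jac37} and Teichm\"uller \cite{Teich37} established the Smith form in 1937. Nakayama \cite{Nak38} showed that its entries are unique up to similarity, and asked to what extent they determine the matrix. This was answered fifty years later by Guralnick, Levy and Odenthal \cite{GLO88}. Kaplansky's definition of an elementary divisor ring \cite{kap49} also allows noncommutative rings; see \cite{BZ26} for recent work on them.

For matrices of \emph{fractions} the situation is different. In the commutative case one takes a common denominator $\varphi$ of $G$, reduces $\varphi G$ to a Smith form $U\varphi GV$, and divides by $\varphi$. In general this only shows that $(\varphi^{-1}U\varphi)GV$ is diagonal, and the entries of $\varphi^{-1}U\varphi$ need not lie in the ring $\FR$. The argument can be saved if $\varphi$ is invariant, that is, if $\varphi\FR=\FR\varphi$. This is always so in a valuation ring of a skew field, where the Smith-McMillan form is known \cite[Proposition 3.7]{Oki}. However, in the ring of differential operators with coefficients in $\mathbb C(t)$ the only invariant elements are the units. Coprime fractions \cite{CDK}, and pole and zero modules \cite{BM11}, are available for such operators, but to our knowledge a Smith-McMillan form has not been obtained. Without it, Rosenbrock's theorem cannot even be stated.

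Our main result, Theorem \ref{thm.main}, supplies this form. It shows that every matrix over the skew field of fractions of any PID is unimodularly equivalent to a diagonal matrix in which each nonzero entry totally divides the next one. The same is true over EDDs that are simple, or bounded. Moreover, no finiteness assumption is needed when the rank is different from two. In that case the form exists over every EDD in which each nonzero two-sided ideal contains an invariant element. We call this condition (I). It always holds if total divisors are defined as in the books of Jacobson \cite{Jac43} and Cohn \cite{Cohn85}. Once the form exists, the first part of Rosenbrock's theorem follows over any EDD (Theorem \ref{thm.first}).

Our second result is a complete classification over PIDs. Two matrices of fractions of the same size and the same rank $r\geq2$ are equivalent if and only if they have isomorphic pole modules and isomorphic zero modules. A pair of modules of finite length occurs in this way if and only if its direct sum can be generated by $r$ elements (Theorem \ref{thm.class}). This yields the second part of Rosenbrock's theorem over PIDs. The case of a trivial pole module is the theorem of Guralnick, Levy and Odenthal, which our proof does not use.

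Our third result shows that the second part does not extend to all noncommutative EDDs. We construct an explicit EDD over which every matrix of fractions has a Smith-McMillan form, but where, in every positive rank, equivalent irreducible system matrices with the same block $A$ can have inequivalent transfer matrices. The theorems of Nakayama and of Guralnick, Levy and Odenthal both fail over this ring (Theorem \ref{thm.counter}).

Two points are not settled here. We do not know whether (I) can be dropped from Theorem \ref{thm.main}, nor whether rank two is a true exception outside the classes of rings listed in that theorem.

Section \ref{sec.background} fixes the terminology. The Smith-McMillan form is constructed in Section \ref{sec.SM}, and the two parts of Rosenbrock's theorem are treated in Sections \ref{sec.first} and \ref{sec.PID}. Section \ref{sec.beyond} contains the counterexample and Section \ref{sec.conclusions} some closing comments. Two lemmas on modules of finite length are proved in Appendix \ref{append}.

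\section{Background material}\label{sec.background}
By a domain we mean a nonzero associative ring $\FR$ with identity and without zero divisors. Commutativity is never assumed. Unless otherwise stated, modules are right modules, and $\FR^n$ consists of columns. For $A\in\FR^{p\times m}$ we put $\coker A=\FR^p/A\FR^m$. The elements of $\GL_n(\FR)$ are called \emph{unimodular}, and $\EL_n(\FR)$ is the subgroup generated by the matrices that differ from $I_n$ in one off-diagonal entry. We write $G\sim H$, and call $G$ and $H$ \emph{equivalent}, if $H=UGV$ with $U$ and $V$ unimodular. Two nonzero elements $a,b\in\FR$ are \emph{similar} if $\FR/a\FR\cong\FR/b\FR$. A nonzero $c\in\FR$ is \emph{invariant} if $c\FR=\FR c$.

Following Kaplansky \cite{kap49}, for nonzero $a$ and $b$ we say that $a$ is a \emph{total divisor} of $b$, and write $a\td b$, if
\begin{equation}\label{eq.td}
\FR b\FR\subseteq a\FR\cap\FR a .
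\end{equation}
A \emph{Smith form} is a matrix $\diag(a_1,\ldots,a_r)\oplus0$ over $\FR$ with nonzero $a_1\td a_2\td\cdots\td a_r$. The domain $\FR$ is an EDD if every matrix over $\FR$ is equivalent to a Smith form. A PID is a domain in which all left ideals and all right ideals are principal. Every PID is an EDD, and over a PID the cokernel of a nonsingular matrix has finite length \cite[Chapter 3]{Jac43}.

Every EDD is a B\'ezout domain: its finitely generated left and right ideals are principal. A B\'ezout domain has a two-sided skew field of fractions, always denoted by $\F$, and finitely generated submodules of $\F^n$ are free, on either side \cite{Cohn85}. Rank and nonsingularity refer to $\F$. It follows that the intersection of $\FR^n$ with a subspace of $\F^n$ is a free direct summand with a free complement. Hence every $G\in\F^{p\times m}$ of rank $r$ is equivalent to $G_0\oplus0$ with $G_0\in\GL_r(\F)$, and every row over $\FR$ has the form $(d,0,\ldots,0)T$ with $T$ unimodular.

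We use \eqref{eq.td} to define $a\td b$ for all nonzero $a,b\in\F$ as well. It is convenient to introduce
\[
\FB(b)=\{h\in\F:\ h\FR b\subseteq\FR\ \text{ and }\ b\FR h\subseteq\FR\}.
\]
This is an $\FR$-subbimodule of $\F$, it contains $\FR$ when $b\in\FR$, and
\[
a\td b\iff a^{-1}\in\FB(b)\iff b^{-1}\td a^{-1}.
\]
The relation $\td$ is transitive. If $c$ is invariant, then $a\td b$ is equivalent to $ca\td cb$.

\begin{defi}\label{def.SM}
A Smith-McMillan form of $G\in\F^{p\times m}$ is a matrix $\diag(q_1,\ldots,q_r)\oplus0$ that is equivalent to $G$, where $q_1,\ldots,q_r$ are nonzero elements of $\F$ and $q_1\td q_2\td\cdots\td q_r$.
\end{defi}

The existence of this form will be studied under the following condition.
\begin{description}
\item[\rm (I)] Every nonzero two-sided ideal of $\FR$ contains an invariant element.
\end{description}
It holds in commutative domains and in simple domains. It holds in PIDs, where each nonzero two-sided ideal is generated by an invariant element, and more generally under Dubrovin's condition \cite{BZ26} that each nonzero ideal $\FR a\FR$ be so generated. In \cite{Cohn85,Jac43}, total divisibility means that $b\FR\subseteq c\FR\subseteq a\FR$ for some invariant $c$, which implies \eqref{eq.td}. Every EDD in this sense satisfies (I). Indeed, if $a\neq0$ lies in a two-sided ideal, then so do the entries of a Smith form of $\diag(a,a)$, and so does the invariant element between them.

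We call $\FR$ \emph{bounded} if every nonzero one-sided ideal contains an invariant element. As in the commutative case \cite{Shchedryk}, we say that $\FR$ has \emph{stable range $1.5$} if, whenever $a\FR+b\FR+c\FR=\FR$ and $c\neq0$, there is $t\in\FR$ with $(a+bt)\FR+c\FR=\FR$. Every PID has this property, by Lemma \ref{lem.stable} applied to $\FR/c\FR$.

Two matrices $L,N$ over $\FR$ are \emph{left coprime} if $\begin{bmatrix}L&N\end{bmatrix}$ has a right inverse over $\FR$. Right coprimeness is defined symmetrically. The next lemma is standard; see \cite{CDK} for differential operators.

\begin{lem}\label{lem.fractions}
Let $\FR$ be a B\'ezout domain and $G\in\F^{p\times m}$.
\begin{description}
\item[\rm i)] The left module $\{x\in\FR^{1\times p}:xG\in\FR^{1\times m}\}$ is free of rank $p$. If $G=L^{-1}N$ with $L,N$ over $\FR$, then $L$ and $N$ are left coprime if and only if the rows of $L$ are a basis of this module.
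\item[\rm ii)] The module $\{y\in\FR^m:Gy\in\FR^p\}$ is free of rank $m$. If $G=NM^{-1}$ with $N,M$ over $\FR$, then $N$ and $M$ are right coprime if and only if the columns of $M$ are a basis of this module.
\end{description}
\end{lem}
\begin{pf}
The map $x\mapsto(x,xG)$ identifies the module in i) with the intersection of $\FR^{1\times(p+m)}$ and a $p$-dimensional subspace. This is a free direct summand of rank $p$, and a matrix whose rows are a basis of it has a right inverse. Conversely, suppose that $LX+NY=I_p$. If $x$ and $xG$ have entries in $\FR$, so does $xL^{-1}=xX+xGY$. Item ii) is symmetric.
\end{pf}

In particular, every nonzero $q\in\F$ can be written as $q=\varepsilon\psi^{-1}$ with $\FR\varepsilon+\FR\psi=\FR$. We call $\varepsilon$ and $\psi$ the \emph{numerator} and the \emph{denominator} of $q$. They are unique up to a common unit on the right. Definition \ref{def.SM} produces the two familiar divisibility chains, and for commutative rings it is the usual definition.

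\begin{lem}\label{lem.chains}
Let $q_1,q_2$ have numerators $\varepsilon_1,\varepsilon_2$ and denominators $\psi_1,\psi_2$. If $q_1\td q_2$, then $\varepsilon_1\td\varepsilon_2$ and $\psi_2\td\psi_1$.
\end{lem}
\begin{pf}
If $u\varepsilon_1+v\psi_1=1$, then $\varepsilon_1^{-1}=u+vq_1^{-1}$. Now $q_1^{-1}\in\FB(q_2)\subseteq\FB(q_2\psi_2)=\FB(\varepsilon_2)$ and $\FR\subseteq\FB(\varepsilon_2)$, so $\varepsilon_1^{-1}\in\FB(\varepsilon_2)$. The same argument applied to $q_2^{-1}\td q_1^{-1}$ gives $\psi_2\td\psi_1$.
\end{pf}

Finally, the \emph{pole module} and the \emph{zero module} of $G\in\F^{p\times m}$ (compare \cite{BM11,WS81}) are
\[
\cP(G)=(\FR^p+G\FR^m)/\FR^p,\qquad \cZ(G)=(\FR^p\cap G\F^m)/(\FR^p\cap G\FR^m).
\]
Up to isomorphism, they are invariant under equivalence and additive on direct sums. If $G=NM^{-1}$ is a right coprime fraction, Lemma \ref{lem.fractions}-ii) shows that $\cP(G)\cong\coker M$ and that $\cZ(G)$ is the torsion submodule of $\coker N$. So, if $q_i$ has numerator $\varepsilon_i$ and denominator $\psi_i$, then $G\sim\diag(q_1,\ldots,q_r)\oplus0$ implies
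\begin{equation}\label{eq.PZdiag}
\cP(G)\cong\bigoplus_{i=1}^r\FR/\psi_i\FR,\qquad\cZ(G)\cong\bigoplus_{i=1}^r\FR/\varepsilon_i\FR .
\end{equation}
If $G=L^{-1}N\in\GL_r(\F)$ is a left coprime fraction, then $\FR^r+G\FR^r=L^{-1}\FR^r$, and therefore
\begin{equation}\label{eq.PZleft}
\cP(G)\cong\coker L,\qquad \cZ(G)\cong L^{-1}\FR^r/G\FR^r\cong\coker N .
\end{equation}

\section{The Smith-McMillan form over noncommutative EDDs}\label{sec.SM}
In this section $\FR$ is an EDD. The proof of Theorem \ref{thm.main} rests on three auxiliary results. The first one is what remains of the method of clearing denominators. If $c$ is invariant, then $c^{-1}Uc$ is unimodular whenever $U$ is, and $U(cG)V=c\,(c^{-1}Uc)GV$. Thus $G$ has a Smith-McMillan form if and only if $cG$ has one.

\begin{propos}\label{pro.bounded}
Assume {\rm (I)}. Let $G\in\GL_r(\F)$ and $0\neq a\in\FR$. If all the entries of $G^{-1}$ lie in $\FB(a)$, then $G$ has a Smith-McMillan form $\diag(q_1,\ldots,q_r)$, and $q_r\td a$.
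\end{propos}
\begin{pf}
Let $c\in\FR a\FR$ be invariant. The matrix $cG^{-1}$ has entries in $\FR$, so it has a Smith form. Hence $G^{-1}$ has a Smith-McMillan form. Inverting it and reversing the order of the entries gives one for $G$. Since $\FB(a)$ is a bimodule, it contains the entries of every matrix equivalent to $G^{-1}$, and in particular $q_r^{-1}$.
\end{pf}

The second result is the key step. It splits off the last diagonal entry, and leaves a block to which Proposition \ref{pro.bounded} applies. We denote the row $(0,\ldots,0,1)$ by $e$.

\begin{thm}\label{thm.split}
Let $r\geq2$ and $G=L^{-1}N\in\GL_r(\F)$, where $L\in\FR^{r\times r}$ and $N=\diag(a_1,\ldots,a_r)$ is a Smith form. Put $a=a_r$. Suppose that, for some $t\in\FR^{1\times r}$, the row $(e+at)L$ has a right inverse over $\FR$. Then $G\sim G'\oplus a$, where all the entries of $(G')^{-1}$ lie in $\FB(a)$. If {\rm (I)} holds, $G$ has a Smith-McMillan form.
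\end{thm}
\begin{pf}
Put $f=e+at$ and $x=fL$, and choose $y\in\FR^r$ with $xy=1$. The column $w=Ly$ satisfies $fw=1$, so its last entry is $ew=1-atw$. Define
\[
x'=a^{-1}fN=e+tN,\qquad y'=N^{-1}wa .
\]
For $i<r$, the $i$th entry of $y'$ lies in $a_i^{-1}\FR a\subseteq\FR$. The last entry is $a^{-1}(1-atw)a=1-twa$. So $x'$ and $y'$ have entries in $\FR$, and direct substitution gives
\begin{equation}\label{eq.four}
xy=1,\qquad x'y'=1,\qquad Gy'=ya,\qquad xG=ax'.
\end{equation}
Hence $\FR^r=\ker x\oplus y\FR=\ker x'\oplus y'\FR$, and both kernels are free. Let $U$ be the unimodular matrix whose columns are a basis of $\ker x$ followed by $y$. Define $V$ in the same way from $x'$ and $y'$. The last rows of $U^{-1}$ and $V^{-1}$ are $x$ and $x'$, and \eqref{eq.four} shows that $U^{-1}GV=G'\oplus a$ for some $G'\in\GL_{r-1}(\F)$. Moreover,
\[
V\big((G')^{-1}\oplus0\big)U^{-1}=G^{-1}-y'a^{-1}x=N^{-1}(I_r-wf)L .
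\]
For $i<r$, the $i$th row of $N^{-1}(I_r-wf)$ has entries in $a_i^{-1}\FR\subseteq\FB(a)$. The last row is
\[
a^{-1}\big(e-(1-atw)f\big)=-t+twf,
\]
which has entries in $\FR\subseteq\FB(a)$. Thus the entries of $(G')^{-1}$ lie in $\FB(a)$. The final assertion follows from Proposition \ref{pro.bounded} applied to $G'$.
\end{pf}

The third result does not need (I). It says that the form always exists after an identity block is appended.

\begin{propos}\label{pro.stable}
If $G\in\GL_r(\F)$, then $G\oplus I_r$ has a Smith-McMillan form.
\end{propos}
\begin{pf}
Write $G=L^{-1}N$ with $LX+NY=I_r$, so that $L^{-1}=X+GY$. Then
\[
\begin{bmatrix}I&0\\-L&I\end{bmatrix}\begin{bmatrix}I&X\\0&I\end{bmatrix}
\begin{bmatrix}G&0\\0&I\end{bmatrix}
\begin{bmatrix}I&Y\\0&I\end{bmatrix}\begin{bmatrix}I&0\\-N&I\end{bmatrix}
=\begin{bmatrix}0&L^{-1}\\-N&0\end{bmatrix}.
\]
If $\diag(d_1,\ldots,d_r)$ and $\diag(a_1,\ldots,a_r)$ are Smith forms of $L$ and $N$, we obtain
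\[
G\oplus I_r\sim\diag(d_r^{-1},\ldots,d_1^{-1},a_1,\ldots,a_r).
\]
Here $d_1^{-1}\td a_1$ because $d_1\in\FR\subseteq\FB(a_1)$.
\end{pf}

We can now prove the main theorem. An invariant element cannot clear all the denominators, but it can confine them to a single row. When the rank is at least three, two of the remaining rows give enough room to meet the hypothesis of Theorem \ref{thm.split}. The device used at that point is the one by which Menal and Moncasi \cite{MM82} show that Hermite rings have stable range at most two.

\begin{thm}\label{thm.main} {\rm (Smith-McMillan form over noncommutative EDDs)}
Let $\FR$ be an EDD that satisfies {\rm (I)}, and let $G\in\F^{p\times m}$. Then $G$ has a Smith-McMillan form in each of the following cases:
\begin{description}
\item[\rm i)] $\rank G\neq2$;
\item[\rm ii)] $\FR$ has stable range $1.5$;
\item[\rm iii)] $\FR$ is simple;
\item[\rm iv)] $\FR$ is bounded.
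\end{description}
In particular, every matrix over the skew field of fractions of a PID has a Smith-McMillan form.
\end{thm}
\begin{pf}
We may assume that $G\in\GL_r(\F)$ and $r\geq2$.

\medskip\noindent[\,i) and ii)\,] Write $G$ as a left fraction. After replacing $G$ by an equivalent matrix, we may assume that the denominator matrix is a Smith form $\diag(d_1,\ldots,d_r)$. Let $c\in\FR d_r\FR$ be invariant. Then $cd_i^{-1}\in\FR$ for $i<r$. Replacing $G$ by $cG$, we may therefore assume that the first $r-1$ rows of $G$ have entries in $\FR$.

The module in Lemma \ref{lem.fractions}-i) is now $\FR^{1\times(r-1)}\oplus\FR b$ for some $b\neq0$. So $G=L_0^{-1}N_0$ is a left coprime fraction with $L_0=\diag(1,\ldots,1,b)$. Choose unimodular $W$ and $V$ such that $N=WN_0V$ is a Smith form, and let $a$ be its last diagonal entry. Replacing $G$ by $GV$, we have the left coprime fraction $G=L^{-1}N$ with $L=WL_0$. Let $(w_1,\ldots,w_r)$ be the last row of $W$. Since the last row of $\begin{bmatrix}L&N\end{bmatrix}$ is right invertible,
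\begin{equation}\label{eq.unimod}
w_1\FR+\cdots+w_{r-1}\FR+w_rb\FR+a\FR=\FR .
\end{equation}
For $t=(s_1,\ldots,s_{r-1},0)W^{-1}$ we have
\begin{equation}\label{eq.row}
(e+at)L=(w_1+as_1,\ \ldots,\ w_{r-1}+as_{r-1},\ w_rb).
\end{equation}
By Theorem \ref{thm.split}, it suffices to find $s_i\in\FR$ that make this row right invertible.

Let $r\geq3$. Write $(w_1,w_2)=(d,0)T$ with $T\in\GL_2(\FR)$. Take $(s_1,s_2)=(0,1)T$, and $s_i=0$ for $i>2$. The first two entries of \eqref{eq.row} form the row $(d,a)T$, so they generate the right ideal $d\FR+a\FR=w_1\FR+w_2\FR+a\FR$. By \eqref{eq.unimod}, the row \eqref{eq.row} is right invertible. This proves i).

Let $r=2$ and let $\FR$ have stable range $1.5$. If $w_2=0$, then $w_1$ is a unit and we take $s_1=0$. Otherwise $w_2b\neq0$, and \eqref{eq.unimod} yields $s_1$ with $(w_1+as_1)\FR+w_2b\FR=\FR$. This proves ii).

\medskip\noindent[\,iii)\,] By i) we may assume that $r=2$. Write $G=L^{-1}N$ with $L,N$ over $\FR$. By Lemma \ref{lem.fractions}-ii),
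\[
L\FR^2\cap N\FR^2=N\{y\in\FR^2:Gy\in\FR^2\}=H\FR^2
\]
for some nonsingular $H\in\FR^{2\times2}$. In a simple domain, $d_1\td d_2$ with $d_1,d_2\in\FR$ forces $d_1$ to be a unit. A Smith form of $H$ thus provides $w\in H\FR^2$ and $f\in\FR^{1\times2}$ with $fw=1$. Write $w=Ly=Ny'$ with $y,y'\in\FR^2$, and put $x=fL$ and $x'=fN$. Then \eqref{eq.four} holds with $a=1$. As in the proof of Theorem \ref{thm.split}, $G\sim q\oplus1$ for some $q\in\F$, and Proposition \ref{pro.stable} applies.

\medskip\noindent[\,iv)\,] Here $cG$ has entries in $\FR$ for some invariant $c$.

\medskip
Finally, a PID satisfies (I) and has stable range $1.5$.
\end{pf}

\section{The first part of Rosenbrock's theorem over EDDs}\label{sec.first}
In this section $\FR$ is an arbitrary EDD. Let $A\in\FR^{n\times n}$ be nonsingular, and let
\begin{equation}\label{eq.PG}
P=\begin{bmatrix}A&B\\C&D\end{bmatrix}\in\FR^{(n+p)\times(n+m)},\qquad G=D-CA^{-1}B\in\F^{p\times m},\qquad r=\rank G .
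\end{equation}
The system matrix $P$ is \emph{irreducible} if $A,B$ are left coprime and $A,C$ are right coprime. The reduction of $P$ in the proof of Theorem \ref{thm.first} is the one of \cite[Section 3]{DNZ}, which does not depend on commutativity. The treatment of $A$ given there relies on the uniqueness of the Smith form, which will be seen to fail in Section \ref{sec.beyond}. We replace it by the following result, in the spirit of \cite{Warfield78}.

\begin{propos}\label{pro.present}
Let $\psi_1,\psi_2,\ldots$ be nonzero elements of $\FR$ such that $\psi_{i+1}\td\psi_i$ for all $i$ and $\psi_i=1$ for large $i$. Let $A\in\FR^{n\times n}$ be nonsingular, with $\coker A\cong\bigoplus_{i\geq1}\FR/\psi_i\FR$. Then $A$ has a Smith form $\diag(\psi^*,\psi_{n-1},\ldots,\psi_1)$, where $\FR/\psi^*\FR\cong\bigoplus_{i\geq n}\FR/\psi_i\FR$.
\end{propos}
\begin{pf}
The case $n=1$ is trivial, so let $n\geq2$. Put $\cM'=\bigoplus_{i\geq2}\FR/\psi_i\FR$ and $\cM=\FR/\psi_1\FR\oplus\cM'$, and note that $\cM'\psi_1=0$. Let $\rho:\FR^n\to\cM$ be surjective with kernel $A\FR^n$. The first component of $\rho$ is induced by a row over $\FR$. In a suitable basis it is $(\bar d,0,\ldots,0)$, where $\bar d$ generates $\FR/\psi_1\FR$. Two elementary operations change it first to $(\bar d,0,\ldots,0,\bar1)$ and then to $(0,\ldots,0,\bar1)$. So there is a basis $f_1,\ldots,f_n$ with $\rho(f_i)\in\cM'$ for $i<n$ and $\rho(f_n)=(\bar1,m')$.

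The annihilator of $(\bar1,m')$ is $\psi_1\FR$, and $\cM=\cM'\oplus\rho(f_n)\FR$. Hence $\rho(f_1),\ldots,\rho(f_{n-1})$ generate $\cM'$, and $A\sim A'\oplus\psi_1$ with $\coker A'\cong\cM'$. Repeating this step gives the diagonal matrix in the statement.

It remains to see that $\psi^*\td\psi_{n-1}$. Let $\Psi=\diag(\psi_n,\ldots,\psi_k)$ with $k$ large. Lift an isomorphism $\coker\Psi\to\FR/\psi^*\FR$ to a row $T$, and its inverse to a column $S$. Then $T\Psi=\psi^*T_1$ and $TS=1-\psi^*y$ with $T_1$ and $y$ over $\FR$. Therefore $(\psi^*)^{-1}=T_1\Psi^{-1}S+y\in\FB(\psi_{n-1})$.
\end{pf}

\begin{thm}\label{thm.first} {\rm (First part of Rosenbrock's theorem over noncommutative EDDs)}
Let $P$ in \eqref{eq.PG} be irreducible. Then $\coker A\cong\cP(G)$, and the torsion submodule of $\coker P$ is isomorphic to $\cZ(G)$. Suppose that $\diag(q_1,\ldots,q_r)\oplus0$ is a Smith-McMillan form of $G$. Let $\varepsilon_i$ and $\psi_i$ be the numerator and the denominator of $q_i$, put $\psi_i=1$ for $i>r$, and let $g$ be the number of $\psi_i$ that are not units. Then:
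\begin{description}
\item[\rm i)] $I_n\oplus\diag(\varepsilon_1,\ldots,\varepsilon_r)\oplus0$ is a Smith form of $P$.
\item[\rm ii)] $A$ has a Smith form $\diag(\psi^*,\psi_{n-1},\ldots,\psi_1)$ with $\FR/\psi^*\FR\cong\bigoplus_{i\geq n}\FR/\psi_i\FR$. In particular, if $g<n$ then $I_{n-g}\oplus\diag(\psi_g,\ldots,\psi_1)$ is a Smith form of $A$, and if $g=n$ then $\psi^*$ is similar to $\psi_n$.
\end{description}
\end{thm}
\begin{pf}
The map $\begin{bmatrix}A&B\end{bmatrix}$ is surjective, so it splits and has a free kernel. Hence there is a unimodular $Y=\begin{bsmallmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{bsmallmatrix}$ with $\begin{bmatrix}A&B\end{bmatrix}Y=\begin{bmatrix}I_n&0\end{bmatrix}$. Put $N=CY_{12}+DY_{22}$. Then $PY=\begin{bsmallmatrix}I_n&0\\ *&N\end{bsmallmatrix}$, and so $P\sim I_n\oplus N$.

We have $AY_{12}=-BY_{22}$. Thus $Y_{22}v=0$ implies $Y_{12}v=0$, and hence $v=0$. So $Y_{22}$ is nonsingular, and $G=NY_{22}^{-1}$. If $F_1A+F_2C=I_n$, then
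\[
Y_{12}=F_2N-(F_1B+F_2D)Y_{22}.
\]
Since $Y_{12}$ and $Y_{22}$ are right coprime, so are $N$ and $Y_{22}$. This proves the assertion on $\cZ(G)$. The map $\FR^m\to\coker A$ induced by $B$ is surjective. Its kernel is $Y_{22}\FR^m$, because the last $m$ columns of $Y$ generate the kernel of $\begin{bmatrix}A&B\end{bmatrix}$. Therefore $\coker A\cong\coker Y_{22}\cong\cP(G)$.

Now write $G=U(\diag(q_1,\ldots,q_r)\oplus0)V$ with $U,V$ unimodular. The matrices
\[
N_0=U\big(\diag(\varepsilon_1,\ldots,\varepsilon_r)\oplus0\big),\qquad M_0=V^{-1}\big(\diag(\psi_1,\ldots,\psi_r)\oplus I_{m-r}\big)
\]
are right coprime, and $G=N_0M_0^{-1}$. By Lemma \ref{lem.fractions}-ii), $Y_{22}=M_0H$ and $N=N_0H$ for some unimodular $H$. Together with Lemma \ref{lem.chains}, this gives i). Item ii) follows from \eqref{eq.PZdiag}, Lemma \ref{lem.chains} and Proposition \ref{pro.present}.
\end{pf}

\section{The second part of Rosenbrock's theorem over PIDs}\label{sec.PID}
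In this section $\FR$ is a PID. The theorem of Guralnick, Levy and Odenthal \cite{GLO88} amounts to saying that two surjections from $\FR^r$, $r\geq2$, onto a module of finite length differ by an automorphism of $\FR^r$ and an automorphism of the module. For matrices of fractions we need more, since the second automorphism must not mix poles with zeros. The separation of a bounded part from a completely faithful part in the next proof goes back to \cite{ER70}.

\begin{propos}\label{pro.trans}
Let $\cP$ and $\cZ$ be modules of finite length, let $r\geq2$, and let $\rho,\rho':\FR^r\to\cP\oplus\cZ$ be surjective. Then $\rho'=(\alpha\oplus\beta)\rho E$ for some $E\in\EL_r(\FR)$ and some automorphisms $\alpha$ of $\cP$ and $\beta$ of $\cZ$.
\end{propos}
\begin{pf}
Put $\cM=\cP\oplus\cZ$. Let $c_0$ be an invariant element that annihilates all those composition factors of $\cM$ whose annihilator is nonzero. The map $m\mapsto mc_0$ is semilinear with respect to the automorphism $s\mapsto c_0^{-1}sc_0$ of $\FR$, so Fitting's lemma applies to it. For a high power $c$ of $c_0$ we get $\cM=\cM_0\oplus\cM_1$, where $\cM_0c=0$ and $c$ acts bijectively on $\cM_1$. This decomposition is the direct sum of the corresponding decompositions of $\cP$ and $\cZ$.

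Comparing lengths, $\cH c=\cH$ for every submodule $\cH$ of $\cM_1$. If $\cH$ has a nonzero annihilator, then it is annihilated by a power of $c$, and so $\cH=0$. A Smith form expresses $\cM_1$ as a direct sum of cyclic modules, all of which, except possibly the last, have a nonzero annihilator. Hence $\cM_1$ is cyclic.

If $\cM_0\neq0$, apply Lemma \ref{lem.artin}-ii) over $\FR/c\FR$, and lift the resulting product of elementary matrices to $\FR$. This allows us to assume that $\rho$ and $\rho'$ have the same component in $\cM_0$.

Their components in $\cM_1$ are given by two generating $r$-tuples. Fix a generator $m$ of $\cM_1$, and let $(m_1,\ldots,m_r)$ be any generating tuple. Write $m=m_1s+m''$ with $m''\in m_2\FR+\cdots+m_r\FR$. By Lemma \ref{lem.stable}, some $m_1+m''t$ generates $\cM_1$. So elementary operations make the first entry a generator, and further ones lead to $(0,m,0,\ldots,0)$. Thus our two tuples are connected by operations of the form $m_i\mapsto m_i+m_jt$. Since $m_j\FR=m_j\FR c=m_jc\FR$, each of them can be carried out with $t\in c\FR$, and then it does not change the component in $\cM_0$.
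\end{pf}

\begin{thm}\label{thm.class} {\rm (Classification over PIDs)}
Let $\FR$ be a PID and $2\leq r\leq\min\{p,m\}$.
\begin{description}
\item[\rm i)] Two matrices $G,G'\in\F^{p\times m}$ of rank $r$ are equivalent if and only if $\cP(G)\cong\cP(G')$ and $\cZ(G)\cong\cZ(G')$.
\item[\rm ii)] Two modules $\cP$ and $\cZ$ are isomorphic to the pole and zero modules of such a matrix if and only if $\cP\oplus\cZ$ has finite length and can be generated by $r$ elements.
\end{description}
\end{thm}
\begin{pf}
We may assume that $p=m=r$. Let $L,N\in\FR^{r\times r}$ be nonsingular. They are left coprime if and only if $L\FR^r+N\FR^r=\FR^r$, that is, if and only if the natural map
\[
\rho:\FR^r\to\coker L\oplus\coker N
\]
is surjective. Every surjection from $\FR^r$ onto a direct sum of two modules of finite length arises in this way, by taking bases of the kernels of its two components. In view of \eqref{eq.PZleft}, this proves ii).

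The conditions in i) are clearly necessary. Assume that they hold, and take left coprime fractions $G=L^{-1}N$ and $G'=(L')^{-1}N'$. By \eqref{eq.PZleft}, we may regard the associated maps $\rho$ and $\rho'$ as surjections onto the same module $\cP\oplus\cZ$. Proposition \ref{pro.trans} gives a unimodular $E$ with $EL'\FR^r=L\FR^r$ and $EN'\FR^r=N\FR^r$. So $EL'=LU$ and $EN'=NV$ with $U,V$ unimodular, and $G'=U^{-1}GV$.
\end{pf}

We recall Nakayama's theorem \cite{Nak38}, \cite[Chapter 3]{Jac43}. If $a_1\td\cdots\td a_k$ and $b_1\td\cdots\td b_l$ are nonzero nonunits of a PID and $\bigoplus\FR/a_i\FR\cong\bigoplus\FR/b_i\FR$, then $k=l$ and $a_i$ is similar to $b_i$ for all $i$. By \eqref{eq.PZdiag} and Lemma \ref{lem.chains}, the numerators and the denominators in a Smith-McMillan form over a PID are therefore unique up to similarity.

\begin{thm}\label{thm.second} {\rm (Second part of Rosenbrock's theorem over noncommutative PIDs)}
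Let $\FR$ be a PID and let $P$ in \eqref{eq.PG} be irreducible. Let $\diag(\alpha_n,\ldots,\alpha_1)$ and $\diag(\beta_1,\ldots,\beta_{n+r})\oplus0$ be any Smith forms of $A$ and $P$, and put $\alpha_i=1$ for $i>n$. Then:
\begin{description}
\item[\rm i)] $\beta_1,\ldots,\beta_n$ are units, and so is $\alpha_i$ for $i>r$.
\item[\rm ii)] $G$ has a Smith-McMillan form $\diag(q_1,\ldots,q_r)\oplus0$. In every such form, the numerator of $q_i$ is similar to $\beta_{n+i}$ and its denominator is similar to $\alpha_i$.
\item[\rm iii)] If $r\geq2$, then $G$ is equivalent to every $p\times m$ matrix $\diag(q_1,\ldots,q_r)\oplus0$ whose numerators and denominators are as in {\rm ii)}. So the Smith forms of $A$ and $P$ determine $G$ up to equivalence.
\end{description}
\end{thm}
\begin{pf}
A Smith-McMillan form exists by Theorem \ref{thm.main}. If $\varepsilon_i$ and $\psi_i$ are its numerators and denominators, Theorem \ref{thm.first} and \eqref{eq.PZdiag} give
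\[
\bigoplus_i\FR/\alpha_i\FR\cong\cP(G)\cong\bigoplus_i\FR/\psi_i\FR,\qquad
\bigoplus_i\FR/\beta_i\FR\cong\cZ(G)\cong\bigoplus_i\FR/\varepsilon_i\FR .
\]
Items i) and ii) follow from Nakayama's theorem, and item iii) from Theorem \ref{thm.class} and \eqref{eq.PZdiag}.
\end{pf}

The result is especially simple for time-varying differential systems. If $\K$ is a field of characteristic zero with a nonzero derivation, such as a field of rational or meromorphic functions, then the ring $\K[\partial]$ of differential operators is a simple PID.

\begin{corol}\label{cor.simple}
Let $\FR$ be a simple PID, for instance $\K[\partial]$. Every matrix over $\F$ of rank $r\geq2$ is equivalent to
\[
\diag(\psi^{-1},1,\ldots,1,\varepsilon)\oplus0
\]
for some nonzero $\psi,\varepsilon\in\FR$. Together with the size and the rank, the similarity classes of $\psi$ and $\varepsilon$ are a complete set of invariants, and they can be prescribed arbitrarily. In the setting of Theorem \ref{thm.second} one can take $\psi=\alpha_1$ and $\varepsilon=\beta_{n+r}$.
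\end{corol}
\begin{pf}
In a simple domain, Lemma \ref{lem.chains} forces $\varepsilon_1,\ldots,\varepsilon_{r-1}$ and $\psi_2,\ldots,\psi_r$ to be units. Now apply Theorems \ref{thm.main}, \ref{thm.class} and \ref{thm.second}.
\end{pf}

\begin{ex}{\rm
As in \cite{GLO88}, rank one must be excluded. Over the ring of polynomials in a central variable $x$ with real quaternion coefficients, take $a=(x-i)(x-2i)$ and $b=(x-i)(x-2j)$. Each cokernel is the direct sum of the two simple modules annihilated by $x^2+1$ and by $x^2+4$, so $a$ and $b$ are similar. If they were equivalent, they would be conjugate under a nonzero quaternion, since both are monic. This is impossible, because the coefficients of $a$ commute with each other and those of $b$ do not.}
\end{ex}

\section{Beyond PIDs: the second part can fail}\label{sec.beyond}
We now construct an EDD over which items ii) and iii) of Theorem \ref{thm.second} are false. The construction combines two classical ingredients: the ``$D+M$'' pullback of commutative algebra, and the failure of cancellation over definite quaternion orders. The ring will be a domain whose completion is a ring of $2\times2$ matrices. As a result, the EDD property involves only lattices of even rank, which are free, while the invariant factors can detect lattices of rank one.

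\subsection{The ring}
Let $\Delta$ be the definite quaternion algebra over $\Q$ with $i^2=-1$, $j^2=-11$ and $ij=-ji$. Put $\omega=(1+j)/2$. Then $\Lambda=\Z[\omega]+i\Z[\omega]$ is a maximal order, of reduced discriminant $11$. A $\Lambda$-lattice is a finitely generated torsion-free $\Lambda$-module. We use the following facts, valid on both sides; see \cite{Reiner} for the general theory.
\begin{description}
\item[\rm (a)] Every $\Lambda$-lattice is projective, and every $\Lambda$-lattice of rank $m\geq2$ is free. The latter is Eichler's theorem \cite[Theorem 34.9]{Reiner} for the algebra $\Delta^{m\times m}$, which shows that every one-sided ideal of full rank in $\Lambda^{m\times m}$ is principal.
\item[\rm (b)] Every nonzero two-sided ideal of $\Lambda$ has the form $\gamma\Lambda=\Lambda\gamma$. Indeed, it is a product of the prime ideals $j\Lambda$ and $\ell\Lambda$, where $\ell\neq11$ is a prime number.
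\item[\rm (c)] $\Lambda$ has a nonzero right ideal $\mathfrak a$ with $\mathfrak a\not\cong\Lambda$. Indeed, $\Lambda/2\Lambda\cong(\Z/2\Z)^{2\times2}$, so there are three right ideals of reduced norm $2$. The only elements of reduced norm $2$ are $\pm1\pm i$, and they all generate the same right ideal.
\end{description}

Let $z$ be a central variable. Let $\F$ be the tensor product over $\Q$ of $\Delta$ and the quaternion algebra over $\Q(z)$ generated by $u$ and $x$, with
\[
u^2=2,\qquad x^2=1+z,\qquad xu=-ux .
\]
Since $\Q(\sqrt2)$ is real, $\Delta\otimes\Q(u)$ is a skew field. The algebra $\F$ is a central localization of the skew polynomial ring in $x$ over this skew field, so it is a domain. Being finite dimensional over $\Q(z)$, it is a skew field.

Send $\Delta$ to the scalar matrices, $u$ to $\begin{bsmallmatrix}0&2\\1&0\end{bsmallmatrix}$, and $x$ to $\sqrt{1+z}\,\begin{bsmallmatrix}1&0\\0&-1\end{bsmallmatrix}$, where $\sqrt{1+z}\in\Q[[z]]$. This identifies $\F\otimes_{\Q(z)}\Q((z))$ with $\wh\F=\Delta((z))^{2\times2}$. In particular, $\F$ is dense in $\wh\F$ for the $z$-adic topology. Define
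\[
\Omega=\Lambda+z\Delta[[z]],\qquad\wh\FR=\Omega^{2\times2},\qquad\FR=\F\cap\wh\FR .
\]
Every $q\in\F$ satisfies $z^kq\in\FR$ for large $k$. So $\FR$ is a bounded domain whose skew field of fractions is $\F$. Since $\wh\FR$ is open in $\wh\F$, the ring $\FR$ is dense in $\wh\FR$.

The group $\GL_n(\wh\FR)$ is open in $\wh\F^{n\times n}$, because it contains $I+z\Delta[[z]]^{2n\times2n}$. A matrix over $\F$ that is invertible over $\wh\F$ is invertible over $\F$. Hence $\GL_n(\wh\FR)\cap\F^{n\times n}=\GL_n(\FR)$.

\begin{lem}\label{lem.descent}
\begin{description}
\item[\rm i)] For every $H\in\GL_n(\wh\F)$ there is $V\in\GL_n(\wh\FR)$ with $HV\in\GL_n(\F)$.
\item[\rm ii)] If $G,G'\in\GL_n(\F)$ are equivalent over $\wh\FR$, then they are equivalent over $\FR$.
\end{description}
\end{lem}
\begin{pf}
The set $H\GL_n(\wh\FR)$ is open and nonempty, so it meets $\F^{n\times n}$. The same is true of the set of all $U\in\GL_n(\wh\FR)$ such that $(UG)^{-1}G'\in\GL_n(\wh\FR)$. For such a $U$ with entries in $\F$, both $U$ and $(UG)^{-1}G'$ lie in $\GL_n(\FR)$.
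\end{pf}

\subsection{The elementary divisor property}
Let $W$ be a right vector space of dimension $m$ over $\Delta((z))$. An \emph{$\Omega$-lattice} in $W$ is a finitely generated $\Omega$-submodule $\cL$ that spans $W$. Then $\cL^+=\cL\,\Delta[[z]]$ is a free $\Delta[[z]]$-module of rank $m$, and $z\cL^+\subseteq\cL$. Moreover, $\overline\cL=\cL/z\cL^+$ is a $\Lambda$-lattice that spans the $\Delta$-space $\cL^+/z\cL^+$, and $\cL$ is its full preimage in $\cL^+$. Any lift of a $\Lambda$-basis of $\overline\cL$ is a $\Delta[[z]]$-basis of $\cL^+$, and hence an $\Omega$-basis of $\cL$. By (a), \emph{every $\Omega$-lattice is free when $m\geq2$}.

\begin{propos}\label{pro.lattices}
Let $\cL$ and $\cM$ be $\Omega$-lattices in $W$. There is a decomposition $W=W_1\oplus\cdots\oplus W_m$ into lines with the following properties, where $\cL_\nu=\cL\cap W_\nu$ and $\cM_\nu=\cM\cap W_\nu$.
\begin{description}
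\item[\rm i)] $\cL=\bigoplus_\nu\cL_\nu$ and $\cM=\bigoplus_\nu\cM_\nu$.
\item[\rm ii)] For each $h=1,\ldots,m$ there is $c=\gamma z^k$, with $k\in\Z$, $0\neq\gamma\in\Delta$ and $\gamma\Lambda=\Lambda\gamma$, such that $\cL_\nu c\subseteq\cM_\nu$ for $\nu\leq h$ and $\cM_\nu\subseteq\cL_\nu c$ for $\nu>h$.
\end{description}
\end{propos}
\begin{pf}
Step 1. The Smith form over $\Delta[[z]]$ gives decompositions $\cL^+=\bigoplus_k\cV_k$ and $\cM^+=\bigoplus_kz^k\cV_k$. Put $V_k=\cV_k/z\cV_k$, and identify both $\cL^+/z\cL^+$ and $\cM^+/z\cM^+$ with $\bigoplus_kV_k$. We claim that we may assume
\begin{equation}\label{eq.levels}
\overline\cL=\bigoplus_k(\overline\cL\cap V_k),\qquad\overline\cM=\bigoplus_k(\overline\cM\cap V_k).
\end{equation}
Let $k<l$, and let $f:\cV_l\to\cV_k$ and $f':\cV_k\to\cV_l$ be $\Delta[[z]]$-linear, extended by zero on the other summands. The automorphisms $1+f$ and $1+z^{l-k}f'$ of $W$ preserve $\cL^+$ and $\cM^+$. The first induces $1+\bar f$ on $\cL^+/z\cL^+$ and the identity on $\cM^+/z\cM^+$. The second induces the identity on $\cL^+/z\cL^+$ and $1+\bar f'$ on $\cM^+/z\cM^+$. So, by an automorphism of $W$, we can apply any block upper unitriangular map to $\overline\cL$ and, independently, any block lower unitriangular map to $\overline\cM$.

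The successive quotients of the filtration of $\overline\cL$ by the modules $\overline\cL\cap\bigoplus_{k\leq l}V_k$ are $\Lambda$-lattices. By (a), this filtration splits. A block upper unitriangular map carries the pieces of a splitting into the spaces $V_k$. The same argument with the opposite filtration applies to $\overline\cM$, and the claim follows.

\medskip
Step 2. Fix $k$ with $d=\dim V_k>0$, and put $L=\overline\cL\cap V_k$ and $M=\overline\cM\cap V_k$. Choose integers $n_0\geq1$ and $n_1\geq2$ with $Ln_1\subseteq Mn_0\subseteq L$, and put $\gamma_d=n_1$. If $d\geq2$, then $L$ is free. Apply Lemma \ref{lem.artin}-i) over $\Lambda/n_1\Lambda$, lift the elementary matrices to $\Lambda$, and use (b). We obtain a basis of $L$ in which $Mn_0=\mathfrak b_1\oplus\cdots\oplus\mathfrak b_d$, with right ideals $\mathfrak b_h$ such that $\mathfrak b_h\supseteq\gamma_h\Lambda=\Lambda\gamma_h\supseteq\mathfrak b_{h+1}$ for $h<d$. Thus, for any $d\geq1$, there is a decomposition of $V_k$ into lines for which $L=\bigoplus L_\nu$, $M=\bigoplus M_\nu$, and, for $h=1,\ldots,d$,
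\begin{equation}\label{eq.cut}
L_\nu\gamma_h/n_0\subseteq M_\nu\quad(\nu\leq h),\qquad M_\nu\subseteq L_\nu\gamma_h/n_0\quad(\nu>h).
\end{equation}

Step 3. Lift the decomposition of each $V_k$ to $\cV_k$, and say that the resulting lines of $W$ have level $k$. Order all the lines by increasing level, keeping the order of Step 2 within each level. Item i) holds by \eqref{eq.levels}, since $\cL$ and $\cM$ are the full preimages of $\overline\cL$ and $\overline\cM$. For the $h$th line of level $k$, take $c=z^k\gamma_h/n_0$. On the lines of level $k$, the inclusions in ii) follow from \eqref{eq.cut}. On a line of lower level, $\cL_\nu c\subseteq z^k\cL_\nu^+\subseteq z\cM_\nu^+\subseteq\cM_\nu$. On a line of higher level, $\cM_\nu\subseteq z^{k+1}\cL_\nu^+=z\cL_\nu^+c\subseteq\cL_\nu c$.
\end{pf}

\begin{propos}\label{pro.EDD}
$\FR$ is an EDD, and every matrix over $\F$ has a Smith-McMillan form.
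\end{propos}
\begin{pf}
Let $a,b\in\FR$ be nonzero. Then $a\Omega^2+b\Omega^2$ is an $\Omega$-lattice in $\Delta((z))^2$, so it is free. By Lemma \ref{lem.descent}-i), it equals $d\,\Omega^2$ for some nonzero $d\in\F$. Thus $d^{-1}a,d^{-1}b\in\FR$ and $d^{-1}a\wh\FR+d^{-1}b\wh\FR=\wh\FR$. The set of pairs $(s,t)\in\wh\FR^2$ for which $d^{-1}(as+bt)$ is a unit of $\wh\FR$ is open and nonempty, so it meets $\FR^2$. Hence $a\FR+b\FR=d\FR$. The same argument with rows applies to left ideals, and so $\FR$ is a B\'ezout domain.

It now suffices to find a Smith form for a nonsingular $A\in\FR^{r\times r}$. Apply Proposition \ref{pro.lattices} to $\cL=\Omega^{2r}$ and $\cM=A\Omega^{2r}$. The lattices $\cL_{2\nu-1}\oplus\cL_{2\nu}$ and $\cM_{2\nu-1}\oplus\cM_{2\nu}$ have rank two, so they are free. Choosing bases for them, we see that $A$ is equivalent over $\wh\FR$ to $\diag(d_1,\ldots,d_r)$ with $d_\nu\in\wh\FR$. Item ii) with $h=2\nu$ gives $c_\nu\in\F$ such that
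\[
c_\nu\FR=\FR c_\nu,\qquad d_\nu^{-1}c_\nu\in\wh\FR,\qquad c_\nu^{-1}d_{\nu+1}\in\wh\FR\qquad(\nu<r).
\]
These conditions are preserved if the $d_\nu$ are multiplied on the right by units of $\wh\FR$. By Lemma \ref{lem.descent}, we may therefore assume that $d_\nu\in\FR$ and that the equivalence is over $\FR$. Then $s=d_\nu^{-1}c_\nu$ and $t=c_\nu^{-1}d_{\nu+1}$ lie in $\FR$, and
\[
d_\nu^{-1}\FR d_{\nu+1}=s\FR t\subseteq\FR,\qquad d_{\nu+1}\FR d_\nu^{-1}=c_\nu t\FR sc_\nu^{-1}\subseteq\FR .
\]
So $d_\nu\td d_{\nu+1}$. The last assertion follows from Theorem \ref{thm.main}-iv).
\end{pf}

Since the elements $c_\nu$ are invariant, $\FR$ is an EDD also in the sense of \cite{Cohn85,Jac43}.

\subsection{Failure of uniqueness}
\begin{thm}\label{thm.counter}
The EDD $\FR$ contains total divisors $a_0,a_1,a_2$ of the central element $z$ with the following properties.
\begin{description}
\item[\rm i)] The Smith forms $\diag(a_0,z)$ and $\diag(a_1,z)$ are equivalent, but $a_0$ and $a_1$ are not similar.
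\item[\rm ii)] For every $r\geq1$, the $r\times r$ matrices $G=\diag(a_0,z,\ldots,z)$ and $G'=\diag(a_2,z,\ldots,z)$ are not equivalent, but their irreducible system matrices $1\oplus G$ and $1\oplus G'$, both with $A=1$, are equivalent.
\end{description}
\end{thm}
\begin{pf}
For an idempotent $E\in\Lambda^{2n\times2n}$, put $\delta(E)=E+z(I-E)\in\wh\FR^{n\times n}$. Two idempotents with isomorphic images and isomorphic kernels are conjugate under $\GL_{2n}(\Lambda)$, so the corresponding matrices $\delta(E)$ are equivalent over $\wh\FR$. Conversely, reduction modulo $z\Delta[[z]]$ shows that the equivalence class of $\delta(E)$ over $\wh\FR$ determines the image of $E$ up to isomorphism.

Let $\mathfrak a$ be as in (c). Since $\Lambda\oplus\mathfrak a\cong\Lambda^2$ by (a), there are idempotents $E_0,E_1,E_2\in\Lambda^{2\times2}$ whose pairs (image, kernel) are isomorphic to
\[
(\Lambda,\Lambda),\qquad(\Lambda,\mathfrak a),\qquad(\mathfrak a,\Lambda),
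\]
respectively. By Lemma \ref{lem.descent}-i), there are units $v_\nu$ of $\wh\FR$ such that $a_\nu=\delta(E_\nu)v_\nu\in\FR$. We have $a_\nu\td z$, because $z$ is central and $z\,\delta(E_\nu)^{-1}=\delta(I-E_\nu)\in\wh\FR$. Note also that $z=\delta(0_{2\times2})$ and $1=\delta(I_2)$.

\medskip\noindent i) The idempotents $E_0\oplus0_{2\times2}$ and $E_1\oplus0_{2\times2}$ both have image $\Lambda$. Their kernels $\Lambda^3$ and $\mathfrak a\oplus\Lambda^2$ are isomorphic by (a). So the two Smith forms are equivalent, by Lemma \ref{lem.descent}-ii). On the other hand, the reduction map $\FR\to\Lambda^{2\times2}$ gives
\[
(\FR/a_\nu\FR)\otimes_\FR\Lambda^2\cong\Lambda^2/E_\nu\Lambda^2\cong\ker E_\nu .
\]
This $\Lambda$-module is $\Lambda$ for $\nu=0$ and $\mathfrak a$ for $\nu=1$. Hence $a_0$ and $a_1$ are not similar.

\medskip\noindent ii) The idempotents corresponding to $G$ and $G'$ have images $\Lambda$ and $\mathfrak a$, so $G\not\sim G'$. Those corresponding to $1\oplus G$ and $1\oplus G'$ have the isomorphic images $\Lambda^3$ and $\Lambda^2\oplus\mathfrak a$, and both have kernel $\Lambda^{2r-1}$. By Lemma \ref{lem.descent}-ii), $1\oplus G\sim1\oplus G'$.
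\end{pf}

Item i) shows that Nakayama's theorem does not extend from PIDs to EDDs. In item ii) the matrices $G$ and $G'$ have isomorphic cokernels, so the theorem of Guralnick, Levy and Odenthal does not extend either. Over this ring, the Smith forms of $A$ and $P$ do not determine the transfer matrix up to equivalence in any positive rank.

\section{Conclusions}\label{sec.conclusions}
The Smith-McMillan form does not depend on commutativity, although its classical construction does. It exists over every PID and, in rank different from two, over every EDD that satisfies (I). The two parts of Rosenbrock's theorem, which are essentially equivalent over commutative rings, behave differently in general. The first holds whenever the form exists. The second holds over PIDs, where it comes from a complete classification in rank at least two, and it fails over an EDD whose skew field of fractions has dimension $16$ over its centre. Whether every matrix of fractions over every EDD has a Smith-McMillan form remains open. By Theorem \ref{thm.main}, a counterexample satisfying (I) would be a matrix of rank two over a ring that is not simple, not bounded and not of stable range $1.5$.

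\appendix
\section{Two lemmas on modules of finite length}\label{append}
The first lemma is a version for modules of Bass's theorem that semilocal rings have stable range one.

\begin{lem}\label{lem.stable}
Let $\cM$ be a cyclic module of finite length over a ring $\FR$. If $\cM=m_1\FR+m_2\FR$, then $\cM=(m_1+m_2t)\FR$ for some $t\in\FR$.
\end{lem}
\begin{pf}
Let $S$ run through the finitely many isomorphism types of simple quotients of $\cM$. Both $S$ and $H_S=\Hom(\cM,S)$ are left vector spaces over $\End(S)$, and $H_S$ is finite dimensional. An element $m$ generates $\cM$ if and only if evaluation at $m$ is an injective map $H_S\to S$ for every $S$. Since $\cM$ is cyclic, $\dim H_S\leq\dim S$.

Let $\alpha,\beta:H_S\to S$ be the evaluations at $m_1$ and $m_2$, so that $\ker\alpha\cap\ker\beta=0$. Choose a subspace $S'\subseteq S$ with $S'\cap\im\alpha=0$ and $\dim S'=\dim\ker\alpha$. Choose a linear map $\tau:S\to S'$ that is injective on $\beta(\ker\alpha)$. Then $\alpha+\tau\beta$ is injective. By the Jacobson density theorem for $\bigoplus S$, a single $t\in\FR$ acts as $\tau$ on $\im\beta$ for all $S$ simultaneously. Evaluation at $m_1+m_2t$ is then $\alpha+\tau\beta$.
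\end{pf}

By a \emph{chain ring} we mean here a local Artinian ring $\Gamma$ whose only one-sided ideals are the powers of its radical $J$. An Artinian ring in which all one-sided ideals are principal is a finite product of full matrix rings over chain rings \cite[Chapter 4]{Jac43}. This applies to $\FR/c\FR$ when $c$ is an invariant nonunit of a PID. The rings $\Lambda/n\Lambda$ of Section \ref{sec.beyond} have the same structure. Indeed, the completion of $\Lambda$ at a prime $\ell\neq11$ is $\Z_\ell^{2\times2}$, and its completion at $11$ is the valuation ring of a division algebra.

\begin{lem}\label{lem.artin}
Let $\Sigma$ be a finite product of full matrix rings over chain rings, and let $r\geq2$.
\begin{description}
\item[\rm i)] For every submodule $\cH$ of $\Sigma^r$ there is $E\in\EL_r(\Sigma)$ such that $E\cH=\mathfrak b_1\oplus\cdots\oplus\mathfrak b_r$, where the $\mathfrak b_h$ are right ideals and $\mathfrak b_h\supseteq\mathfrak c_h\supseteq\mathfrak b_{h+1}$ for some two-sided ideals $\mathfrak c_1,\ldots,\mathfrak c_{r-1}$.
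\item[\rm ii)] If $\rho,\rho':\Sigma^r\to\cP\oplus\cZ$ are surjective homomorphisms, then $\rho'=(\alpha\oplus\beta)\rho E$ for some $E\in\EL_r(\Sigma)$ and some automorphisms $\alpha$ of $\cP$ and $\beta$ of $\cZ$.
\end{description}
\end{lem}
\begin{pf}
The factors can be treated separately, so let $\Sigma=\Gamma^{s\times s}$. Under the Morita equivalence between $\Sigma$ and $\Gamma$, the module $\Sigma^r$ corresponds to $\Gamma^{rs}$, and $\GL_r(\Sigma)=\GL_{rs}(\Gamma)$. We have $\EL_{rs}(\Gamma)\subseteq\EL_r(\Sigma)$: since $r\geq2$, an elementary matrix whose off-diagonal entry lies in a diagonal block is a commutator of two whose entries lie in off-diagonal blocks. Since $\Gamma$ is local, Gaussian elimination writes every $T\in\GL_{rs}(\Gamma)$ as
\begin{equation}\label{eq.gauss}
T=\diag(u,1,\ldots,1)E,\qquad u\in\Gamma^\times,\quad E\in\EL_r(\Sigma).
\end{equation}
Moreover, every matrix over $\Gamma$ can be diagonalized, by pivoting on an entry that generates the largest ideal.

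\medskip\noindent i) Some $T\in\GL_{rs}(\Gamma)$ carries the submodule corresponding to $\cH$ to $J^{n_1}\oplus\cdots\oplus J^{n_{rs}}$, with $n_1\leq\cdots\leq n_{rs}$. The diagonal factor in \eqref{eq.gauss} preserves this module, so $T$ can be replaced by $E$. Group the summands in consecutive blocks of $s$, and take $\mathfrak c_h=(J^{n_{hs}})^{s\times s}$.

\medskip\noindent ii) We may assume that $\cP\oplus\cZ\neq0$. Decompose the $\Gamma$-modules corresponding to $\cP$ and $\cZ$ separately into nonzero cyclic modules, and let $\bigoplus_{h=1}^k\Gamma/J^{n_h}$ be the resulting decomposition of their sum. Its projective cover is $\Gamma^k$. Hence $k\leq rs$ and $\rho=\rho_0T$ for some $T\in\GL_{rs}(\Gamma)$, where $\rho_0$ sends the first $k$ basis vectors to the standard generators and the others to zero. By \eqref{eq.gauss}, $\rho=\theta\rho_0E$, where $\theta$ is left multiplication by $u$ on the first summand and the identity on the others. This automorphism preserves $\cP$ and $\cZ$. In the same way $\rho'=\theta'\rho_0E'$, and so $\rho'=\theta'\theta^{-1}\rho E^{-1}E'$.
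\end{pf}

\end{document}
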